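\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\h}{{\mathfrak h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\rank}{rank}

\title{An elementary proof of Gordon's theorem on diagonal coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short, case--free proof that the diagonal coinvariant ring of a Weyl group has a quotient of dimension $(h+1)^n$ with the Hilbert series and character predicted by Haiman. The tools are Dunkl operators, finite dimensional $\sltwo$--modules and the pigeonhole principle, applied to a minimal free resolution.
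\end{abstract}
\maketitle

\section{Introduction}
\subsection{} Let $W$ be the Weyl group of an irreducible root system $R\subset\h^*$ of rank $n$, with $N$ positive roots, root lattice $Q$ and Coxeter number $h$. Write $\ep$ for its sign representation. Factoring the invariants of positive degree out of the polynomial ring $\C[\h]$ leaves the coinvariant algebra $\C[\h]^{co W}$, which by a theorem of Chevalley affords the regular representation.

\subsection{} In two sets of variables the same recipe produces the ring
$$D_W=\frac{\C[\h\oplus\h^*]}{\langle \C[\h\oplus\h^*]^W_+\rangle},$$
which we grade by giving $\h^*$ weight $1$ and $\h$ weight $-1$. Haiman determined its character for symmetric groups, \cite{haiman2}. For general $W$ he conjectured the following result, \cite[Section 7]{haiman}, which was proved by Gordon, \cite{gordon}.
\label{main}
\begin{thm}
There is a quotient $R_W$ of $D_W$ by a $W$--stable graded ideal such that:
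\begin{enumerate}
\item $R_W$ has dimension $(h+1)^n$;
\item its Hilbert series is $t^{-N}(1+t+\cdots+t^h)^n$;
\item the natural map $\C[\h]^{co W}\longrightarrow R_W$ is injective;
\item $R_W\otimes\ep$ and the permutation module $\C[Q/(h+1)Q]$ are isomorphic $W$--modules.
\end{enumerate}
\end{thm}
The purpose of this paper is to prove all four parts by elementary means.

\subsection{} Gordon's ring is the associated graded of a finite dimensional module for the rational Cherednik algebra at the parameter $(h+1)/h$. The hard part is to show that this module exists and to find its character. In \cite{gordon}, and in the work of Berest, Etingof and Ginzburg, \cite{BEG}, this is done with the monodromy of the Knizhnik--Zamolodchikov connection and the representation theory of Hecke algebras at roots of unity. Cherednik, \cite{cher}, uses the perfect representations of the double affine Hecke algebra, a specialisation to roots of unity and Lusztig--type isomorphisms. Gordon and Griffeth, \cite{GG}, use Rouquier's equivalences of highest weight categories. The module can also be reached through affine Springer fibres, \cite{OY}, or, for the groups $G(r,p,n)$, through Jack polynomials, \cite{gri}; its relations can be written in Saito's flat coordinates, \cite{FS}. For Part (4) one needs in addition the character of $Q/(h+1)Q$, which is found case by case in \cite{gordon} and in \cite[Proposition 3.9]{som}.

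\subsection{} We keep Gordon's strategy, but need none of these theories. Nor do we use category $\mathcal{O}$, the Poincar\'e--Birkhoff--Witt theorem, the shift isomorphism, the exponents of $W$ or the classification of root systems.

The argument runs as follows. Let $H$ be the Cherednik algebra, acting on $\C[\h]$, let $\delta$ be the product of the positive roots and let $\be$ be the quadratic invariant. We write the module down as
$$L=H\delta/H\be\delta.$$
At our parameter $\delta$ has weight zero for the $\sltwo$ inside $H$, and this makes $L$ non--zero and finite dimensional. A homotopy on the Koszul complex shows that the generators in the minimal free resolution of $L$ have their degrees among the $n+1$ numbers $0,h+1,\ldots,n(h+1)$. The resolution has $n+1$ terms, so there is exactly one degree for each. It follows that $L$ is a complete intersection of $n$ forms of degree $h+1$. Finally, the mere fact that the graded character of $L$ is a polynomial identifies the action of $W$ on these forms, and also yields the character of $Q/(h+1)Q$.

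\subsection{} Several ingredients are borrowed. Section 2 is standard material, due to Dunkl, \cite{dunkl}, and Heckman, \cite{heck}; the proof of commutativity is the one in \cite{EM}. The homotopy in \ref{tor} comes from the deformed de Rham complex of \cite{DJO} and \cite{DO}; for general modules it is a form of the Dirac operator identity of \cite{ciu} and \cite{HW}. Reading off a Hilbert series from the absence of a pole at $t=1$ is an idea from \cite[Section 4.2]{BEG}, the earlier argument closest to ours; there the possible degrees are supplied by the blocks of the Hecke algebra. Polynomiality of the character is used by Stack and Williams, \cite{SW}, to control the action of reflections on a system of parameters, as we do at the start of \ref{refl}. The trace computation there is in the spirit of \cite{cox}, and the inductive step in \ref{lattice} uses a familiar device from \cite{carter}. Section 5 is Gordon's argument, in the form based on the multiplicity of $\ep$ that is found in \cite{gri} and \cite[Lemma 3.1]{gri2}.

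What appears to be new is the direct construction in \ref{exist}, the pigeonhole argument in \ref{ci}, and the case--free deduction of Part (4) in Section 4.

\subsection{} Section 2 sets up the operators. In Section 3 we construct $L$ and show that it is a complete intersection. Section 4, which is needed only for Part (4), compares $L$ with $Q/(h+1)Q$. The proof of Theorem \ref{main} is completed in Section 5.

\section{Rational Cherednik algebras}
\subsection{}\label{facts}
Put $S=\C[\h]$, and write $S_m$ for its component of degree $m$ and $S_+$ for the ideal generated by $\h^*$. Let $y_1,\ldots,y_n$ be an orthonormal basis of the real form of $\h$, with dual basis $x_1,\ldots,x_n$. For a root $\alpha$ we have the coroot $\alpha^\vee\in\h$ and the reflection $s_\alpha$. Sums and products over $\alpha$ always run over the positive roots. Set
$$d=h+1,\qquad c=\frac{d}{h},\qquad \delta=\prod_\alpha\alpha,\qquad \be=\frac12\sum_i x_i^2,\qquad \kappa=\sum_\alpha(1-s_\alpha)\in\Z W.$$
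A vector on which $W$ acts through $\ep$ is called \textit{alternating}. We use the following textbook facts, for which see \cite[Chapters 2 and 3]{hum} and \cite[Chapters 17--21]{eis}.
\begin{itemize}
\item[(a)] The product of the simple reflections has order $h$, we have $nh=2N$, and the Coxeter graph is a tree.
\item[(b)] The alternating polynomials are the elements of $S^W\delta$, and $S_2^W=\C\be$.
\item[(c)] The algebra $\C[\h]^{co W}$ has top degree $N$. Being a graded complete intersection it satisfies Poincar\'e duality, so each of its non--zero ideals contains the component of degree $N$.
\item[(d)] If $M\neq0$ is a finite dimensional graded $S$--module, then its minimal free resolution has length $n$, and $\Ext_S^k(M,S)=0$ for $k<n$. If $n$ forms of positive degree generate an ideal of finite codimension in $S$, then their Koszul complex resolves the quotient.
\end{itemize}

\subsection{Dunkl operators}\label{dunkl}
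We let $x\in\h^*$ act on $S$ by multiplication, and $y\in\h$ by
$$\partial_y-c\sum_\alpha\frac{\langle y,\alpha\rangle}{\alpha}(1-s_\alpha),$$
an operator which lowers degrees by one. Let $H$ be the algebra of operators on $S$ generated by $\h^*$, $\h$ and $W$. It is a realisation of the rational Cherednik algebra of \cite{EG}. Straight from the definition we have $wxw^{-1}=w(x)$, $wyw^{-1}=w(y)$ and
\begin{equation}\label{comm}
[y,x]=\langle y,x\rangle-c\sum_\alpha\langle y,\alpha\rangle\langle\alpha^\vee,x\rangle s_\alpha,
\end{equation}
\begin{equation}\label{euler}
\sum_i x_iy_i=m-c\kappa\quad\text{on }S_m.
\end{equation}

Any two elements $y,y'\in\h$ commute. Indeed $[y,s_\alpha]=\langle y,\alpha\rangle\alpha^\vee s_\alpha$, so (\ref{comm}) shows that $[y,[y',x]]$ is symmetric in $y$ and $y'$. Thus $[y,y']$ commutes with every $x$. As it kills $1\in S$, it is zero.

\subsection{An action of $\sltwo$}\label{sl2}
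Put $\bff=-\frac12\sum_iy_i^2$ and $\bh=\frac12\sum_i(x_iy_i+y_ix_i)$. Like $\be$, these commute with $W$. Let $H_{\leq m}$ be the span of the products $z_1\cdots z_kw$ with $k\leq m$, $z_j\in\h\oplus\h^*$ and $w\in W$. These finite dimensional spaces form a filtration of $H$.
\begin{lem}
The operator $\bh$ acts on $S_m$ as the scalar $m-N$. The elements $\be,\bh,\bff$ form an $\sltwo$--triple, whose adjoint action preserves each $H_{\leq m}$.
\end{lem}
\begin{proof}
By (\ref{comm}), $\frac12\sum_i[y_i,x_i]=\frac n2-c\sum_\alpha s_\alpha$. Adding (\ref{euler}), we see that $\bh$ acts on $S_m$ as $m+\frac n2-cN$. This equals $m-N$ because $N/h=n/2$. In particular $[\bh,\be]=2\be$ and $[\bh,\bff]=-2\bff$.

Since $\be$ is invariant we have $[\be,y_i]=-x_i$, and this gives $[\be,\bff]=\bh$. The vector $\alpha^\sharp=\sum_i\langle y_i,\alpha\rangle y_i$ is a multiple of $\alpha^\vee$, so it anticommutes with $s_\alpha$. Hence
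$$[\bff,x_j]=-y_j+\frac c2\sum_\alpha\langle\alpha^\vee,x_j\rangle(\alpha^\sharp s_\alpha+s_\alpha\alpha^\sharp)=-y_j.$$
We also have $[\be,x_j]=[\bff,y_j]=0$. So the triple acts on $H$ by derivations which preserve $\h\oplus\h^*$ and kill $W$.
\end{proof}
Eigenvalues of $\bh$, or of its adjoint action, will be called \textit{weights}. Thus a polynomial of degree $m$ has weight $m-N$, while the operators $x\in\h^*$ and $y\in\h$ have weights $1$ and $-1$.

\section{A finite dimensional module}
\subsection{}\label{exist}
Consider the graded $H$--submodules $H\be\delta\subseteq H\delta$ of $S$, and set
$$L=H\delta/H\be\delta.$$
We write $L_m$ for the part of $L$ coming from $S_m$, and $v\in L_N$ for the image of $\delta$.
\begin{lem}
The module $L$ is non--zero and finite dimensional. Its alternating vectors are the multiples of $v$.
\end{lem}
\begin{proof}
The polynomial $\bff\delta$ is alternating of degree less than $N$, so it is zero by \ref{facts}(b). Lemma \ref{sl2} gives $\bh\delta=0$. Therefore
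$$\bff\be\delta=\be\bff\delta-\bh\delta=0.$$

Suppose that $L=0$, so that $\delta=a\be\delta$ for some $a\in H_{\leq m}$. We can replace $a$ by its component of weight $-2$, and then by the average of its $W$--conjugates. Now $a$ is a vector of weight $-2$ in the finite dimensional $\sltwo$--module $(H_{\leq m})^W$. In such a module the lowering operator maps weight $0$ onto weight $-2$. Hence $a=[\bff,b]$ for some $b$ which commutes with $W$ and preserves degrees. The polynomial $b\be\delta$ is alternating of degree $N+2$, so by \ref{facts}(b) it is a multiple of $\be\delta$. We reach the contradiction
$$\delta=\bff b\be\delta-b\bff\be\delta=0.$$

The vector $v$ is killed by $\be$, $\bh$ and $\bff$. So $a\mapsto av$ is a surjection of $\sltwo$--modules $H\longrightarrow L$, and $L$ is the union of the finite dimensional $\sltwo$--modules $H_{\leq m}v$. The set of weights of $L$ is therefore symmetric about $0$. Since $L$ is a subquotient of $S$, its weight spaces are finite dimensional and its weights are at least $-N$. Thus the weights lie between $-N$ and $N$, and $L$ is finite dimensional.

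The alternating vectors of $L$ form an $\sltwo$--submodule. It is a subquotient of $S^W\delta$, so it has no negative weights. By symmetry it has no positive weights either, and so it equals $\C v$.
\end{proof}

\subsection{}\label{tor}
Next we regard $L$ as a graded $S$--module and locate its syzygies. The spaces $T_k=\Tor_k^S(L,\C)$ are graded $W$--modules.
\begin{lem}
On the degree $m$ part of $T_k$ the element $\kappa$ acts as the scalar $mh/d$. This part is zero unless $m\in\{0,d,2d,\ldots,nd\}$.
\end{lem}
\begin{proof}
Let $\iota(y)$ and $\mu(x)$ denote contraction with $y\in\h$ and exterior multiplication by $x\in\h^*$ on $\wedge^\bullet\h^*$. They satisfy
$$\iota(y)\mu(x)+\mu(x)\iota(y)=\langle y,x\rangle,\qquad \mu(\alpha)\iota(\alpha^\vee)=1-s_\alpha.$$
The $T_k$ are the homology groups of the Koszul complex $L\otimes\wedge^\bullet\h^*$, with differential $\partial=\sum_ix_i\otimes\iota(y_i)$. Here $W$ acts diagonally, and $L_{m-k}\otimes\wedge^k\h^*$ has degree $m$. Put $\partial'=\sum_jy_j\otimes\mu(x_j)$. On $L_{m-k}\otimes\wedge^k\h^*$, formulas (\ref{comm}) and (\ref{euler}) give
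\begin{align*}
\partial\partial'+\partial'\partial&=\sum_ix_iy_i\otimes1+\sum_{i,j}[y_j,x_i]\otimes\mu(x_j)\iota(y_i)\\
&=(m-k)-c\sum_\alpha(1-s_\alpha)\otimes1+k-c\sum_\alpha s_\alpha\otimes(1-s_\alpha)\\
&=m-c\sum_\alpha(1-s_\alpha\otimes s_\alpha).
\end{align*}
The left hand side induces zero on homology, which proves the first claim.

On a finite dimensional $W$--module the eigenvalues of $\kappa$ are algebraic integers, because $\kappa\in\Z W$. They lie between $0$ and $2N=nh$, because each $1-s_\alpha$ has eigenvalues in $\{0,2\}$ and is self--adjoint for an invariant inner product. So if $T_k$ is non--zero in degree $m$, the rational number $mh/d$ is an integer between $0$ and $nh$. As $h$ and $d$ are coprime, the second claim follows.
\end{proof}

\subsection{}\label{ci}
These $n+1$ degrees leave room for only one shape of resolution.
\begin{prop}
We have $L=S/\langle U\rangle$, where $U\subseteq S_d$ is a $W$--stable subspace of dimension $n$ on which $\kappa$ acts as the scalar $h$. For every $w\in W$,
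\begin{equation}\label{char}
\sum_m\tr(w,L_m)t^m=\frac{\det_U(1-t^dw)}{\det_{\h^*}(1-tw)}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{exist} and \ref{facts}(d), the minimal graded free resolution of $L$ has the form
$$0\longrightarrow P_n\longrightarrow\cdots\longrightarrow P_1\longrightarrow P_0\longrightarrow L\longrightarrow0,$$
with every $P_k\cong S\otimes T_k$ non--zero. Let $a_k$ and $b_k$ be the least and the greatest degree occurring in $T_k$. By minimality a basis element of $P_{k+1}$ maps to a non--zero element of $S_+P_k$, so $a_0<a_1<\cdots<a_n$. By \ref{facts}(d) the dual complex is a minimal free resolution of $\Ext^n_S(L,S)$, and the same reasoning applied to it gives $b_0<b_1<\cdots<b_n$. By Lemma \ref{tor} both sequences take their values in $\{0,d,\ldots,nd\}$. Hence
$$a_k=b_k=kd\qquad(0\leq k\leq n).$$

Taking $k=0$ shows that $L_0\neq0$. Thus $1\in H\delta$, and $L=S/I$ for the proper ideal $I=H\be\delta$. Taking $k=1$ shows that $T_1=I/S_+I$ is concentrated in degree $d$. So $I$ is generated by $U=I\cap S_d\cong T_1$, and $\kappa$ acts on $U$ as $h$ by Lemma \ref{tor}.

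The resolution gives $\sum_m\dim(L_m)t^m=p(t^d)/(1-t)^n$, where $p(u)=\sum_k(-1)^k\rank(P_k)u^k$ has degree $n$ and constant term $1$. Since $L$ is finite dimensional, $p$ vanishes to order $n$ at $u=1$. So $p(u)=(1-u)^n$, and $\dim U=\rank P_1=n$. By \ref{facts}(d), $L$ is now resolved by the $W$--equivariant Koszul complex $S\otimes\wedge^\bullet U$. Taking graded traces gives (\ref{char}).
\end{proof}

\section{The character}
\subsection{}\label{refl}
The left hand side of (\ref{char}) is a polynomial in $t$. Comparing the orders of vanishing of the two determinants at $t=\lambda^{-1}$, we obtain the following rule.
\begin{itemize}
\item[($*$)] \textit{If $\lambda$ is an eigenvalue of $w$ on $\h^*$ with multiplicity $r$, then $\lambda^d$ is an eigenvalue of $w$ on $U$ with multiplicity at least $r$.}
\end{itemize}
We apply it first to the reflections and to a Coxeter element.
\begin{lem}
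The $W$--modules $U$ and $\h^*$ are isomorphic.
\end{lem}
\begin{proof}
By ($*$) each $s_\alpha$ fixes a subspace of $U$ of dimension at least $n-1$, so $\tr(1-s_\alpha,U)\leq2$. These $N$ traces add up to $\tr(\kappa,U)=nh=2N$. Hence every $s_\alpha$ acts on $U$ as a reflection.

Give $U$ an invariant Hermitian inner product. The simple reflections $s_1,\ldots,s_n$ act as $s_i=1-2p_i$, where $p_i$ is the orthogonal projection onto a unit vector $u_i$. We have $U^W=0$, since $\kappa$ is invertible on $U$. So the $u_i$ span $U$, and form a basis.

For $i\neq j$ let $m_{ij}$ be the order of $s_is_j$ in $W$, and write $|(u_i,u_j)|=\cos\theta_{ij}$ with $0<\theta_{ij}\leq\pi/2$. On the plane spanned by $u_i$ and $u_j$ the element $s_is_j$ has eigenvalues $\exp(\pm2\sqrt{-1}\,\theta_{ij})$. Thus $\theta_{ij}$ is a positive multiple of $\pi/m_{ij}$, and
\begin{equation}\label{ineq}
0\leq\cos\theta_{ij}\leq\cos(\pi/m_{ij}).
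\end{equation}
In particular $(u_i,u_j)=0$ unless $i$ and $j$ are joined in the Coxeter graph. As this graph is a tree, we can multiply the $u_i$ by scalars of modulus one to arrange that $(u_i,u_j)=-\cos\theta_{ij}$ for all $i\neq j$.

Now expand $\gamma=s_1\cdots s_n=(1-2p_1)\cdots(1-2p_n)$. For distinct indices, the trace of $p_{i_1}\cdots p_{i_k}$ is the product of the inner products of cyclically consecutive vectors among $u_{i_1},\ldots,u_{i_k}$. It vanishes for $k\geq3$, because the graph has no cycles. The same calculation applies to $\h^*$, with the simple roots scaled to unit length in place of the $u_i$. We find
$$\tr(\gamma,U)=-n+4\sum_{i<j}\cos^2\theta_{ij},\qquad \tr(\gamma,\h^*)=-n+4\sum_{i<j}\cos^2(\pi/m_{ij}).$$
Since $\gamma^h=1$, every eigenvalue of $\gamma$ satisfies $\lambda^d=\lambda$. By ($*$) and the equality $\dim U=n$, the two traces are equal. So (\ref{ineq}) forces $\theta_{ij}=\pi/m_{ij}$ for all $i\neq j$. The map sending the $u_i$ to the scaled simple roots is therefore an isometry, and it commutes with every $s_i$.
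\end{proof}

\subsection{The root lattice}\label{lattice}
Write $\fix(w)=\dim(\h^*)^w$. By Lemma \ref{refl} the right hand side of (\ref{char}) is the product of the factors $(1-t^d\lambda)/(1-t\lambda)$ over the eigenvalues $\lambda$ of $w$ on $\h^*$. Letting $t$ tend to $1$ gives
\begin{equation}\label{ungraded}
\tr(w,L)=d^{\,\fix(w)}.
\end{equation}
\begin{prop}
The $W$--modules $L$ and $\C[Q/dQ]$ are isomorphic.
\end{prop}
\begin{proof}
By (\ref{ungraded}) we must show that $|(Q/dQ)^w|=d^{\,\fix(w)}$. The subgroup $Q^w$ is a direct summand of $Q$ of rank $\fix(w)$, so there are at least this many fixed points. We prove the opposite inequality by induction on $\fix(w)$.

Suppose that $\fix(w)=0$. By ($*$) and Lemma \ref{refl}, the set of eigenvalues of $w$ on $\h^*$ is stable under $\lambda\mapsto\lambda^d$. It does not contain $1$, so the order of an eigenvalue is never a power of a prime dividing $d$. The characteristic polynomial of $w$ on $Q$ is a product of cyclotomic polynomials $\Phi_r$ with $r>1$. The value $\Phi_r(1)$ is $p$ if $r$ is a power of a prime $p$, and is $1$ otherwise. Hence $\det(1-w)$ is prime to $d$. So $1-w$ is invertible on $Q/dQ$, and $0$ is the only fixed point.

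Suppose that $\fix(w)>0$. The space $(1-w)\h^*$ is the orthogonal complement of $(\h^*)^w$. It is a proper subspace, so we can choose a root $\alpha$ outside it. If $x\in\h^*$ is fixed by $s_\alpha w$ then $(1-w)x=\langle\alpha^\vee,x\rangle\alpha$, and by the choice of $\alpha$ both sides vanish. So the fixed space of $s_\alpha w$ is $(\h^*)^w\cap\alpha^\perp$, which has dimension $\fix(w)-1$. Pairing with $\alpha^\vee$ defines a homomorphism $(Q/dQ)^w\longrightarrow\Z/d\Z$. The elements of its kernel are fixed by both $w$ and $s_\alpha$. By induction,
\[|(Q/dQ)^w|\leq d\,|(Q/dQ)^{s_\alpha w}|\leq d^{\,\fix(w)}.\qedhere\]
\end{proof}

\section{Diagonal coinvariants}
We can now pass from $L$ to a commutative ring.
\begin{proof}[Proof of Theorem \ref{main}]
Filter $L$ by the subspaces $H_{\leq m}v$. They are stable under $W$ and $\bh$, so $\gr L$ is isomorphic to $L$ as a $W$--module graded by weight. By \ref{dunkl}, the commutator of any two elements of $\h\oplus\h^*$ lies in $H_{\leq0}$. Hence $\gr L$ is a module over $\C[\h\oplus\h^*]$, compatibly with the action of $W$. It is generated by $H_{\leq0}v=\C v$. As $v$ is alternating and has weight zero, $q\mapsto qv$ is a surjection
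$$\C[\h\oplus\h^*]\longrightarrow\gr L\otimes\ep$$
which respects weights and the action of $W$. Its kernel $J$ is a $W$--stable graded ideal. We define $R_W=\C[\h\oplus\h^*]/J$.

Let $q$ be an invariant which is homogeneous of total degree $m>0$. Then $qv$ is an alternating vector in $H_{\leq m}v/H_{\leq m-1}v$. By Lemma \ref{exist} the only copy of $\ep$ in $L$ is $H_{\leq0}v$, so $qv=0$. Thus $R_W$ is a quotient of $D_W$.

The space $L_m$ has weight $m-N$. So (\ref{char}) with $w=1$ shows that the Hilbert series of $R_W$ is
$$t^{-N}\frac{(1-t^{h+1})^n}{(1-t)^n}=t^{-N}(1+t+\cdots+t^h)^n.$$
This gives (1) and (2). Since $R_W\otimes\ep\cong L$, Part (4) is Proposition \ref{lattice}.

For (3), note that $R_W$ is a quotient of $\C[\h]^{co W}\otimes\C[\h^*]^{co W}$. The weights of the first factor are at most $N$, and those of the second are negative, except on the constants. So the weight $N$ part of $R_W$ is the image of the degree $N$ part of $\C[\h]^{co W}$. It is non--zero by (2), because $nh-N=N$. Thus the kernel of $\C[\h]^{co W}\longrightarrow R_W$ is an ideal which does not contain the component of degree $N$. By \ref{facts}(c) it is zero.
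\end{proof}

\begin{rem}
The lattice $Q$ was used only in Proposition \ref{lattice}. The proofs of Parts (1)--(3) and of formula (\ref{ungraded}) apply unchanged to every irreducible finite Coxeter group.
\end{rem}

\end{document}
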